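# Free-field realizations of all generators of nonlocal extended conformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlocal algebras obtained from an arbitrary classical $W$-algebra by Dirac reduction with respect to a reductive algebra of spin-1 currents. They include the algebras of the multi-constraint KP hierarchy, the matrix $V$-algebras and the non-abelian parafermions. On the line, the usual step-function bracket violates the Jacobi identity when the currents are non-abelian and act faithfully. We determine all constant $r$-matrix terms that repair it. For the standard $r$-matrix we realize every generator faithfully by free bosons, using the smallest possible number of them. The formulas are explicit for the multi-constraint KP hierarchy and its nonstandard partner. At generic level, the same number of bosons realizes the quantum coset algebra and all its multiplicity spaces.

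## I. Introduction

Many extended conformal algebras arise as Hamiltonian structures of integrable hierarchies, and factorization of the Lax operator often expresses them through free fields. The model case is the $n$-th KdV hierarchy, where the Kupershmidt–Wilson (KW) theorem [1] realizes the $n-1$ generators of $W_n$ by $n-1$ bosons. The multi-constraint KP hierarchy [2] has the Lax operator

$$L_{(n,m)}=\partial^n+u_2\partial^{n-2}+\cdots+u_n+\sum_{i=1}^m\phi_i\partial^{-1}\psi_i \tag{1.1}$$

and the second Gelfand–Dickey (GD) structure

$$\{L,H\}=(LX)_+L-L(XL)_++\frac1n\Big[L,\int^x{\rm res}\,[L,X]\Big],\qquad X=\frac{\delta H}{\delta L}. \tag{1.2}$$

Shaw and Tu [3] showed that this is a nonlocal extension of $W_n$ by $2m$ fields of spin $\frac{n+1}2$. They also obtained the corresponding algebra for the nonstandard hierarchy and expressed its Lax operator through free bosons. A Lax operator, however, fixes the eigenfunctions only up to a constant matrix, and their brackets depend on how that matrix is chosen. Factorization alone therefore does not realize the nonlocal generators.

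Let us recall the general setting of this problem. Let $\mathfrak g$ be a complex reductive Lie algebra with a nondegenerate invariant symmetric form $(\,,)$, and let $(e,h,f)$ be an $sl_2$-triple, possibly zero. Let $\mathfrak a\subset\mathfrak g$ be the Lie algebra of a connected reductive subgroup centralizing the triple. We assume that the form is nondegenerate on $\mathfrak a$.

The classical algebra $W(\mathfrak g,f)$ is freely generated by a current $J(x)\in\mathfrak a$ and a field $w(x)$ in the $\mathfrak a$-module $U=\mathfrak g^e\cap\mathfrak a^\perp$ [4]. This module has dimension

$$D=\dim\mathfrak g^f-\dim\mathfrak a .$$

For compactly supported test functions put $J[\eta]=\int(\eta,J)$ and $F_\lambda=\int\langle\lambda,w\rangle$, and write $\delta_\eta=\{\,\cdot\,,J[\eta]\}$. Then

$$\delta_\eta J=\eta'+[\eta,J],\qquad \delta_\eta w=\eta w,\qquad \{w,F_\lambda\}=P(J,w)\lambda, \tag{1.3}$$

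where $P$ is a matrix differential operator. The gauge transformations $\delta_\eta$ preserve the bracket, so

$$P(g'g^{-1},gw)(\lambda g^{-1})=g\,P(0,w)\lambda . \tag{1.4}$$

Put $\epsilon(x)=\frac12{\rm sgn}\,x$, and let $R:\mathfrak a\to\mathfrak a$ be a constant skew map. Define $\mathfrak a$-valued functions $\nu$ and $\zeta$ by

$$(\nu,a)=\langle\lambda,aw\rangle\quad(a\in\mathfrak a),\qquad \zeta(x)=\int\big(\epsilon(x-y)+R\big)\nu(y)\,dy . \tag{1.5}$$

We study the brackets

$$\{w,F_\lambda\}_R=P(0,w)\lambda+\zeta w . \tag{1.6}$$

In dual bases $X_a,X^a$ of $\mathfrak a$, the nonlocal part has the kernel $\sum_a[(\epsilon(x-y)+R)X_a]w(x)\otimes X^aw(y)$.

For $R=0$, (1.6) is the Dirac bracket for the constraint $J=0$. The partition $(n,1^m)$ of $sl_{n+m}$, with $\mathfrak a=gl_m$, gives the algebra of (1.1). The partition $(n^m)$ of $gl_{nm}$ gives Bilal's matrix $V$-algebras [5–7]. The case $f=0$ gives the classical parafermions of a coset model [8].

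Free-field realizations are known in abelian cases [8,9]. Their absence for the parafermions of a general coset was noted in [10], and the matrix Miura transformation of [7] leads to non-abelian currents. For the partition $(n,1^m)$ the invariant subalgebra has been quantized [11], but it does not contain $\phi_i$ or $\psi_i$.

Our aim is to realize all the generators, for every $(\mathfrak g,f,\mathfrak a)$. A realization is called *faithful* if its generators satisfy no differential polynomial relation. We prove four statements.

**(A)** The bracket (1.6) obeys the Jacobi identity if $R$ solves the modified classical Yang–Baxter equation. The converse holds if $\mathfrak a$ acts faithfully on $U$.

**(B)** For the standard solution $R$, the bracket (1.6) has a faithful realization by $D$ free bosons.

**(C)** Fewer than $D$ bosons never suffice. If $\mathfrak a$ is non-abelian and acts faithfully, screening integrals cannot be avoided, for any $R$.

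**(D)** For simple $\mathfrak g$ and transcendental level, the quantum coset by $\mathfrak a$ and all its multiplicity spaces embed in sums of Fock spaces of $D$ bosons.

Two older ideas are used. Removing the $\beta\gamma$ pairs of a subalgebra from a Wakimoto realization goes back to the work on coset models in [12]. The appearance of an $r$-matrix in the brackets of screened fields, and its role in the Jacobi identity, are familiar from chiral Toda and WZNW theory [13].

Statement (A) is derived in Sec. II. Sec. III gives the construction for (B) and proves (C). Sec. IV works out the two KP algebras, Sec. V proves (D), and Sec. VI concludes. The two verifications needed for (B) are in the appendices.

## II. The Jacobi identity

We begin with the bracket of two eigenfunctions given in [3],

$$\{\phi_i(x),\phi_j(y)\}=-\epsilon(x-y)\Big[\phi_j(x)\phi_i(y)+\frac1n\phi_i(x)\phi_j(y)\Big]. \tag{2.1}$$

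At three distinct points, the cyclic sum of $\epsilon(x-y)\epsilon(x-z)$ equals $\frac14$. Applying (2.1) twice therefore gives

$$\{\{\phi_i(x),\phi_j(y)\},\phi_k(z)\}+{\rm cyc.}=\tfrac14\big[\phi_k(x)\phi_i(y)\phi_j(z)-\phi_j(x)\phi_k(y)\phi_i(z)\big]. \tag{2.2}$$

For $(i,j,k)=(1,1,2)$ this is not zero. So for $m\ge2$ the bracket (2.1), read on the line, is not a Poisson bracket and has no faithful free-field realization. This does not conflict with the formal theory [14], where $\partial^{-1}$ is a symbol and kernels such as (2.2) are invisible.

We now compute the obstruction in general. Fix a configuration $w$ and three functionals $F_i=F_{\lambda_i}$, and let $\nu_i,\zeta_i$ be given by (1.5). Choose a compactly supported function $\kappa$ equal to $1$ on an open interval containing the supports of all $\lambda_i$. In the local algebra (1.3) consider

$$G_i=F_i+J[\kappa\zeta_i],$$

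with the $\zeta_i$ frozen at the chosen configuration. Since $\zeta_i'=\nu_i$, at the point $(0,w)$ we have

$$\{J,G_3\}=\kappa'\zeta_3,\qquad \{w,G_3\}=P(0,w)\lambda_3+\kappa\zeta_3w . \tag{2.3}$$

At an arbitrary point, up to an additive constant,

$$\{G_1,G_2\}=\int\Big[\langle\lambda_1,P(J,w)\lambda_2\rangle+\langle\lambda_1,\zeta_2w\rangle-\langle\lambda_2,\zeta_1w\rangle+\kappa^2([\zeta_1,\zeta_2],J)\Big]. \tag{2.4}$$

Differentiate (2.4) along (2.3). Near the supports of the $\lambda_i$, the flow (2.3) fixes $J$ and coincides with (1.6). Because the kernel in (1.5) is skew, the first three terms give exactly $\{\{F_1,F_2\}_R,F_3\}_R$. The $\zeta_i$ are locally constant where $\kappa'\ne0$, so the last term gives

$$\int\kappa^2\kappa'\,([\zeta_1,\zeta_2],\zeta_3)=-\tfrac13([\zeta_1,\zeta_2],\zeta_3)\Big|_{-\infty}^{+\infty}.$$

Put $c_i=\int\nu_i$, so that $\zeta_i(\pm\infty)=(R\pm\frac12)c_i$. The Jacobi identity of the local algebra now yields

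$$\begin{aligned}\{\{F_1,F_2\}_R,F_3\}_R+{\rm cyc.}&=([\zeta_1,\zeta_2],\zeta_3)\Big|_{-\infty}^{+\infty}\\&=\big\{([Rc_1,Rc_2],c_3)+{\rm cyc.}\big\}+\tfrac14([c_1,c_2],c_3).\end{aligned} \tag{2.5}$$

The vanishing of the last line for all $c_i\in\mathfrak a$ is the modified classical Yang–Baxter equation. The Jacobiator depends only on first variations, so linear functionals suffice to test it. If $\mathfrak a$ acts faithfully, choose $w$ whose values span $U$. Then the $c_i$ range over all of $\mathfrak a$. This proves (A).

Choose a triangular decomposition $\mathfrak a=\mathfrak u_-\oplus\mathfrak t\oplus\mathfrak u$. The *standard* solution is

$$R=-\tfrac12\ \text{on }\mathfrak u_-,\qquad R=0\ \text{on }\mathfrak t,\qquad R=\tfrac12\ \text{on }\mathfrak u. \tag{2.6}$$

It makes (2.5) vanish because $R\pm\frac12$ take values in Borel subalgebras, where $([a,b],c)=0$.

For an $\mathfrak a$-invariant functional one has $\int\nu=0$, and $R$ drops out of its flow. Hence $R$ changes neither the Virasoro action, nor the spins of the generators, nor the hierarchy equations.

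## III. The Miura transformation and screened free fields

From now on $R$ is given by (2.6). Let $\mathfrak g_j$ be the eigenspaces of $\frac12{\rm ad}\,h$. Choose a triangular decomposition $\mathfrak g_0=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ with $\mathfrak t\subset\mathfrak h$ and $\mathfrak u\subset\mathfrak n$. We use two known injective Poisson homomorphisms.

The generalized Miura transformation [4] expresses $W(\mathfrak g,f)$ through a $\mathfrak g_0$-current $\mathcal J$ and canonical pairs spanning the symplectic space $\mathfrak g_{1/2}$. Under it $(a,J)=(a,\mathcal J)+Q_a$, where $Q_a$ is the quadratic Hamiltonian of the action of $a$ on $\mathfrak g_{1/2}$.

The Wakimoto realization [15] is

$$\mathcal J=\Gamma'\Gamma^{-1}+{\rm Ad}_\Gamma(p+B),\qquad (B,\Gamma^{-1}d\Gamma)=\sum_i\beta_i\,d\gamma_i . \tag{3.1}$$

Here the $\gamma_i$ are coordinates of $\Gamma\in\exp\mathfrak n$, $B$ lies in $\mathfrak n_-$, $p$ is a free $\mathfrak h$-current, and $\{\gamma_i(x),\beta_j(y)\}=\delta_{ij}\delta(x-y)$.

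We adapt the coordinates to $\mathfrak u$. In each quotient of the lower central series of $\mathfrak n$ choose a basis, and lift it to $\mathfrak t$-weight vectors $e_i$, taking as many as possible in $\mathfrak u$. Those in $\mathfrak u$ form a basis of $\mathfrak u$, which we index by $I$. Then

$$\Gamma=\exp\Big(\sum_{i\in I}\gamma_ie_i\Big)\exp\Big(\sum_{j\notin I}\gamma_je_j\Big) \tag{3.2}$$

defines polynomial coordinates. They differ from those of $\log\Gamma$ by a unitriangular substitution.

Choose the canonical pairs of $\mathfrak g_{1/2}$ to be weight vectors too, and list them among the pairs with $j\notin I$. Let $\mu_i$ be the weight of $\gamma_i$, and let $\mathcal M$ be the space of all the fields $(\gamma,\beta,p)$. From (3.1),

$$(t,J)=(t,p)+\sum_i\mu_i(t)\beta_i\gamma_i\qquad(t\in\mathfrak t). \tag{3.3}$$

On the locus where all $\gamma_i$ with $i\in I$ vanish,

$$(e_i,J)=\beta_i+Q_{e_i},\qquad \delta_\eta\gamma_i=\eta_i\qquad\Big(i\in I,\ \eta=\sum_{i\in I}\eta_ie_i\Big). \tag{3.4}$$

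Define $\Sigma\subset\mathcal M'\subset\mathcal M$ by

$$\mathcal M'=\{\gamma_i=0\ (i\in I),\ J\in\mathfrak t\oplus\mathfrak u\},\qquad \Sigma=\{\gamma_i=0\ (i\in I),\ J\in\mathfrak u\}.$$

By (3.4), the conditions for $\mathcal M'$ simply eliminate the pairs in $I$. We bosonize the remaining fields:

$$\gamma_j=e^{\sigma_j},\qquad\beta_j=\tilde\sigma_j'e^{-\sigma_j},\qquad p=\chi' . \tag{3.5}$$

The field $\Phi=(\chi,\sigma,\tilde\sigma)$ takes values in a vector space $E$ with quadratic form $(\chi,\chi)+2\sum\sigma_j\tilde\sigma_j$. Its bracket is

$$\{(v,\Phi(x)),(\tilde v,\Phi(y))\}=-(v,\tilde v)\,\epsilon(x-y). \tag{3.6}$$

Eq. (3.3) becomes $(t,J)=(\iota t,\Phi')$, where $\iota t=(t,\mu_j(t),0)$ is an isometric embedding $\mathfrak t\to E$. Let $E_0=(\iota\mathfrak t)^\perp$. It is nondegenerate, and since $\dim\mathfrak g^f=\dim\mathfrak g_0+\dim\mathfrak g_{1/2}$,

$$\dim E_0=\dim\mathfrak g^f-2\dim\mathfrak u-\dim\mathfrak t=D .$$

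Our free bosons are the components of $\varphi(x)\in E_0$, with the bracket (3.6). Setting $\Phi=\varphi$ gives a point of $\Sigma$. Thus $J(x)\in\mathfrak u$ and $w(x)\in U$ become polynomials in derivatives and exponentials of $\varphi$.

To fix boundary conditions, let $h_0\in\mathfrak t$ be the sum of the positive coroots of $\mathfrak a$, and put $\rho=(0,\mu_j(h_0),0)\in E_0$. We call a smooth $\varphi$ *admissible* if $\varphi-\rho x$ and all its derivatives are bounded on $x\le0$.

We call a function $v(x)$ with values in a $\mathfrak t$-module *tame* if $e^{-xh_0}v(x)$ and all its derivatives are bounded on $x\le0$. For admissible $\varphi$, the fields (3.5) are tame, and so is every $\mathfrak t$-equivariant differential polynomial in them. A tame $\mathfrak u$-valued function decays exponentially at $-\infty$.

We may therefore define

$$g(x)=\sum_{r\ge0}\ \int_{x>x_1>\cdots>x_r}J(x_1)\cdots J(x_r)\,dx_1\cdots dx_r,\qquad W(x)=g(x)^{-1}w(x). \tag{3.7}$$

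The sum is finite because $\mathfrak u$ acts nilpotently. We have $g'=Jg$, and $g^{\pm1}$ are tame.

The field $W$ is the required realization. Appendix A shows that the free bracket (3.6) gives

$$\Big\{W,\int\langle\lambda,W\rangle\Big\}=P(0,W)\lambda+\zeta W, \tag{3.8}$$

with $\zeta$ built from $W$ by (1.5) and (2.6). Appendix B shows that the components of $W$ satisfy no differential relation. Together these prove (B).

We turn to (C). Suppose that $W$ is built from $d$ bosons, their derivatives and exponentials, by finitely many sums, products and integrations. Then $W,W',\ldots,W^{(N)}$ at one point are polynomials in at most $dN+c$ quantities, with $c$ independent of $N$. Faithfulness requires $D(N+1)\le dN+c$ for all $N$. Hence $d\ge D$.

Suppose next that a faithful realization of (1.6), for some $R$, contains no integrals. For $x\ne y$, the free bracket of $W(x)$ and $W(y)$ is $\epsilon(x-y)$ times a function of the jets of $\varphi$ at the two points. The same pair of jets occurs with $x>y$ and with $x<y$. Adding the two cases gives

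$$\sum_a(RX_a)W(x)\otimes X^aW(y)=0 .$$

The values of $W$ span $U$, so $R=0$ if $\mathfrak a$ acts faithfully. For non-abelian $\mathfrak a$, (2.5) is then nonzero for suitable jets at three distinct points. This contradicts the Jacobi identity for free bosons and completes the proof of (C).

## IV. The standard and nonstandard KP algebras

For (1.1) it is convenient to apply Sec. III with $f=0$ to

$$\mathfrak g=\Big\{(a_1,\ldots,a_{n-1},\mathcal J)\in\mathbb C^{n-1}\oplus gl_{m+1}:\ \sum a_j+{\rm tr}\,\mathcal J=0\Big\},$$

with minus the trace form. We take $\mathfrak a\cong gl_m$ to consist of the elements $(s,\ldots,s,{\rm diag}(s,X))$ with $ns+{\rm tr}X=0$. Then $U$ consists of the elements whose lower $m\times m$ block vanishes, and $D=n+2m-1$.

On $\Sigma$ the matrix $\Gamma$ has first row $(1,\gamma_1,\ldots,\gamma_m)$ and otherwise agrees with the identity. Write $\gamma$ as a row and $\beta$ as a column, and let $a_n$ be the first diagonal entry of the $gl_{m+1}$ part of $p$. Eq. (3.1) gives

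$$\mathcal J=\begin{pmatrix}a_n-\gamma\beta&\gamma'-a_n\gamma+\gamma J\\-\beta&J\end{pmatrix},\qquad J_{ij}=\begin{cases}\beta_i\gamma_j,&i<j,\\0,&i\ge j.\end{cases} \tag{4.1}$$

Put $b_i=\sigma_i'$ and $a_{n+i}=\sigma_i'-\tilde\sigma_i'$, so that

$$\gamma_i=e^{\sigma_i},\qquad\beta_i=(b_i-a_{n+i})e^{-\sigma_i}.$$

In these variables $E_0$ is the hyperplane $\sum a_j=\sum b_i$ with the form $\sum b_i^2-\sum a_j^2$. Hence

$$\begin{gathered}\{a_i(x),a_j(y)\}=(\tfrac1n-\delta_{ij})\delta'(x-y),\qquad\{b_i(x),b_j(y)\}=(\tfrac1n+\delta_{ij})\delta'(x-y),\\ \{a_i(x),b_j(y)\}=\tfrac1n\delta'(x-y).\end{gathered} \tag{4.2}$$

The components of $W$ are $a_1,\ldots,a_{n-1}$ together with

$$c=a_n-\gamma\beta,\qquad Z_+=(\gamma g)'-a_n\gamma g,\qquad Z_-=-g^{-1}\beta .$$

Define

$$L=(\partial-a_1)\cdots(\partial-a_{n-1})\,(\partial-c-Z_+\partial^{-1}Z_-). \tag{4.3}$$

The last factor equals $(\partial-a_n)\big(1+\gamma(\partial-J)^{-1}\beta\big)$. Introduce

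$$\ell=(\partial-a_1)\cdots(\partial-a_n),\qquad T_i=1+\gamma_i\partial^{-1}\beta_i=(\partial-b_i)^{-1}(\partial-a_{n+i}).$$

Expanding in powers of $J$, we find that $L=\ell\,T_1\cdots T_m$. This operator has the form (1.1), with

$$\boxed{\ \phi_j=\ell\,T_1\cdots T_{j-1}\,\gamma_j,\qquad\psi_j=T_m^*\cdots T_{j+1}^*\,\beta_j\ } \tag{4.4}$$

Here $T_i^*=1-\beta_i\partial^{-1}\gamma_i$, and $\partial^{-1}$ acts on functions as $\int_{-\infty}^x$. Equivalently, $\phi=\ell(\gamma g)$ and $\psi=g^{-1}\beta$.

It remains to identify the brackets of these fields. By (4.3), $(u,\phi,\psi)$ are $\mathfrak a$-equivariant differential polynomials in $W$. Their nonlocal terms thus have the form (1.6), and the $\epsilon$-terms are those of [3]. Let $\Delta$ be the difference between our local terms and those of [3]. It is a skew-adjoint differential operator.

The generalized KW theorem [16] says that multiplication preserves the second GD bracket and inversion reverses its sign. After Dirac reduction by $u_1$, it shows that (4.2) implies (1.2). Both brackets therefore agree on $L$, which means $\mathsf D\Delta\mathsf D^*=0$, where $\mathsf D$ is the linearization of $(u,\phi,\psi)\mapsto L$.

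Where the Wronskians of the $\phi_i$ and of the $\psi_i$ are nonzero, $\mathsf D$ is injective on compactly supported variations. Indeed, $\delta L=0$ gives $\delta u=0$. Multiply the integral part by the monic operator $M$ of order $m$ that kills all $\phi_i$. The result has integral part $\sum(M\delta\phi_i)\partial^{-1}\psi_i$, so $M\delta\phi_i=0$. Compact support forces $\delta\phi_i=0$, and then $\delta\psi_i=0$.

It follows that $\Delta\mathsf D^*=0$. Taking adjoints and using injectivity again gives $\Delta=0$. This is a polynomial identity, so the Wronskian condition can be dropped.

The fields (4.4) therefore satisfy

$$\begin{aligned}
\{\phi_i(x),\phi_j(y)\}&=-\tfrac1n\epsilon(x-y)\phi_i(x)\phi_j(y)-[\epsilon(x-y)+\epsilon(i-j)]\,\phi_j(x)\phi_i(y),\\
\{\psi_i(x),\psi_j(y)\}&=-\tfrac1n\epsilon(x-y)\psi_i(x)\psi_j(y)-[\epsilon(x-y)-\epsilon(i-j)]\,\psi_j(x)\psi_i(y),\\
\{\phi_i(x),\psi_j(y)\}&=\delta_{ij}L_+\delta(x-y)+\tfrac1n\epsilon(x-y)\phi_i(x)\psi_j(y)\\
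&\qquad+\delta_{ij}\sum_k[\epsilon(x-y)+\epsilon(i-k)]\,\phi_k(x)\psi_k(y),
\end{aligned} \tag{4.5}$$

with $\epsilon(0)=0$. All brackets involving a $u_k$ are those of [3]. The step functions of the *indices* are the terms that cancel (2.2).

The realization is faithful because every operator (1.1) with formal power series coefficients factorizes as in (4.3). To see this, solve the linear system $v_i'=y\phi_i$, $L_+^*y=\sum v_i\psi_i$ with $y(0)\ne0$. Then $(\partial+y'/y)^{-1}L$ has integral part $\sum(v_i/y)\partial^{-1}\psi_i$, and the step can be repeated.

As an example take $m=2$. There is one screening integral, $s=\int_{-\infty}^x\beta_1\gamma_2$, and

$$\phi_1=\ell\gamma_1,\qquad\phi_2=\ell(\gamma_2+s\gamma_1),\qquad\psi_1=\beta_1-s\beta_2,\qquad\psi_2=\beta_2 .$$

For $n=3$, six bosons thus realize the two generators of $W_3$ and all four additional spin-2 fields.

The nonstandard algebra of [3] is defined by an operator $\hat L_{(n+1,m-1)}$ with an unconstrained coefficient $\hat u_1$. Its bracket is (1.2) with the coefficient of the last term equal to $1$. Take the above realization of $L_{(n+1,m-1)}$ and one further independent boson with $\{\vartheta(x),\vartheta(y)\}=-\frac n{n+1}\epsilon(x-y)$. Set

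$$\hat L=e^{-\vartheta}L_{(n+1,m-1)}e^{\vartheta},\qquad\hat\phi_i=e^{-\vartheta}\phi_i,\qquad\hat\psi_i=e^{\vartheta}\psi_i . \tag{4.6}$$

Formula (1.2) is covariant under conjugation by a function. The variation $\delta\hat L=[\hat L,\delta\vartheta]$ adds $\frac n{n+1}[\hat L,\int^x{\rm res}\,[\hat L,X]]$ to it, which raises the last coefficient from $\frac1{n+1}$ to $1$. Since $\hat u_1=(n+1)\vartheta'$, (4.6) faithfully realizes all $n+2m-1$ generators of the nonstandard algebra, with its standard $r$-matrix term.

## V. The quantum algebras

Let $\mathfrak g$ be simple, with the usual normalization of the form, and let $k$ be transcendental over $\mathbb Q$. Denote by $\mathcal P_\lambda\subset W^k(\mathfrak g,f)$ the space of highest-weight vectors of weight $\lambda$ for the affine algebra $\hat{\mathfrak a}$. Then $\mathcal P_0$ is the coset vertex algebra, and the other $\mathcal P_\lambda$ are its charged modules.

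The quantum Miura and Wakimoto maps [17] embed $W^k(\mathfrak g,f)$ in the vertex algebra $\mathbb F$ of the fields $(\gamma,\beta,p)$, with $p$ at level $k+h^\vee$. In the coordinates of $\log\Gamma$, the currents of $\mathfrak t\oplus\mathfrak u$ are the normally ordered classical expressions.

This remains true in the coordinates (3.2). Order the coordinates by their depth in the lower central series. The vector fields of $\mathfrak u$ and the new coordinate vector fields are triangular: the coefficient of each derivative depends only on earlier coordinates. Double contractions among them, and with the Euler fields of $\mathfrak t$, therefore vanish. Moreover, the new $\beta_i$ differs from the old one only by terms with later momenta. These do not contract with $\gamma_i$ or with earlier coordinates, so no reordering terms arise.

Next we remove the terms $Q_a$ from the $\mathfrak u$-currents. Let $\xi_a$ be the field of left multiplication by $a\in\mathfrak u$, which involves only the pairs in $I$. Put $y=\sum_{i\in I}\gamma_ie_i$. The zero mode of $Q_y=\sum_{i\in I}\gamma_iQ_{e_i}$ is a locally nilpotent derivation of $\mathbb F$. Double contractions again vanish, because ${\rm tr}_{\mathfrak g_{1/2}}(ab)=0$ for $a\in\mathfrak u$ and $b\in\mathfrak t\oplus\mathfrak u$. The exponential of this derivation fixes the $\mathfrak t$-currents and acts by

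$$\xi_a\mapsto\xi_a+Q_{(\xi_ae^y)e^{-y}}=\xi_a+Q_a .$$

After applying the inverse automorphism we have $\mathbb F=\mathcal D\otimes\mathbb F'$. Here $\mathcal D$ is generated by the pairs in $I$ and contains the $\mathfrak u$-currents, while $\mathbb F'$ is generated by the remaining fields.

Grade $\mathcal D$ by $\deg\gamma_i=-\deg\beta_i=\mu_i(h_0)>0$, and filter it by the number of $\beta$'s. This gives two facts.

1. The commutant $\mathcal C\subset\mathcal D$ of the $\mathfrak u$-currents is $\mathbb C$ plus terms of negative degree. Indeed, the symbol of an element of $\mathcal C$ is invariant under left translations of $e^{y(z)}$. It is therefore a differential polynomial in the left-invariant momenta, all of which have negative degree.

2. Every vector of negative degree lies in $\mathfrak u_{<0}\mathcal D$, where $\mathfrak u_{<0}$ denotes the negative modes of the $\mathfrak u$-currents. Indeed, the symbols of the $\xi_a$ can replace those of the $\beta_i$. Hence $\mathcal D/\mathfrak u_{<0}\mathcal D$ is spanned by differential polynomials in the $\gamma_i$.

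By the first fact, projection to degree zero is a vertex algebra homomorphism

$$\pi:\mathcal C\otimes\mathbb F'\to\mathbb F' .$$

Its domain contains every $\mathcal P_\lambda$. The $\mathfrak t$-currents (3.3) are sums of a part in $\mathcal D$, which preserves the degree, and a part in $\mathbb F'$. So $\pi(\mathcal P_\lambda)$ consists of highest-weight vectors of weight $\lambda$ for the second part.

We claim that $\pi$ is injective on $\mathcal P_\lambda$. The algebra $\mathfrak u\oplus z\mathfrak a[z]$ acts locally finitely on $\mathbb F$: positive modes lower the conformal weight, and the action of $\mathfrak u$ integrates to $\exp\mathfrak u$. Each vector therefore lies in an $\hat{\mathfrak a}$-submodule with a finite highest-weight filtration.

The generalized eigenvalues of the Sugawara operator $L_0$ of $\mathfrak a$ are thus $\Delta_\mu(k)+d$, with integers $d\ge0$. The Sugawara weights $\Delta_\mu$ belong to $\mathbb Q(k)$ and vanish at $k=\infty$. By the second fact, a nonzero $v\in\mathcal P_\lambda$ with $\pi(v)=0$ would lie in $\mathfrak u_{<0}\mathbb F$. This would give $\Delta_\lambda(k)=\Delta_\mu(k)+d$ with $d\ge1$, which is impossible for transcendental $k$.

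Finally, Friedan–Martinec–Shenker bosonization [18] embeds $\mathbb F'$ in a sum of Fock spaces of $D+\dim\mathfrak t$ bosons. The $\mathfrak t$-currents become linear in these bosons, with the nondegenerate level

$$(k+h^\vee)(t,\tilde t)-\sum_{j\notin I}\mu_j(t)\mu_j(\tilde t).$$

Their highest-weight vectors form Fock spaces of the $D$ orthogonal bosons. Hence $\pi$ embeds $\mathcal P_0$ as a vertex algebra, and each $\mathcal P_\lambda$ as a $\mathcal P_0$-module, in a sum of such Fock spaces. This proves (D).

## VI. Conclusions

We have realized all generators of the Dirac reduction of any classical $W$-algebra by a reductive current algebra, using exactly as many bosons as there are generators. For non-abelian currents acting faithfully, the Jacobi identity forces an $r$-matrix term, and the screening integrals in (3.7) supply the standard one.

For the two KP algebras, (4.4) and (4.6) extend the realization of [3] from the Lax operator to the individual eigenfunctions. The same construction realizes the $V$-algebra of $m\times m$ operators of order $n$ by $(n-1)m^2$ bosons, and the parafermions of $G/H$ by $\dim G-\dim H$ bosons.

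At the quantum level we have embedded the coset algebra and its multiplicity spaces. We have not computed the braiding of the charged quantum fields, which we expect to quantize (4.5).

## Appendix A: Derivation of (3.8)

Fix an admissible $\varphi$, and let $F=\int\langle\lambda,W\rangle$. Write $\zeta=\zeta^-+\zeta^0+\zeta^+$ according to $\mathfrak u_-\oplus\mathfrak t\oplus\mathfrak u$, and similarly for $\nu$. By (2.6),

$$\zeta^-=-\int_x^\infty\nu^-,\qquad\zeta^+=\int_{-\infty}^x\nu^+,\qquad\zeta^0(+\infty)=-\zeta^0(-\infty). \tag{A1}$$

For $x\ll0$, $\zeta$ is a constant in $\mathfrak u_-\oplus\mathfrak t$. In particular it is tame.

An admissible variation gives $g^{-1}\delta g=\int_{-\infty}^x{\rm Ad}_g^{-1}\delta J$, with $\delta J\in\mathfrak u$. Exchanging the order of integration, we obtain

$$\delta F=\int\big[\langle\lambda,g^{-1}\delta w\rangle+({\rm Ad}_g\zeta^-,\delta J)\big]. \tag{A2}$$

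To find the flow of $F$, consider on $\mathcal M$ the covector

$$\alpha=\int\big[\langle\lambda,g^{-1}\delta w\rangle+({\rm Ad}_g\zeta-\zeta^0+\eta,\ \delta J)\big],$$

with $\eta(x)\in\mathfrak u$ still to be chosen. On compactly supported variations, write it as

$$\alpha=\int\Big[\sum_i(A_i\delta\gamma_i+\tilde A_i\delta\beta_i)+(C,\delta p)\Big].$$

Its Hamiltonian vector $Y$ is given by $Y\gamma_i=\tilde A_i$, $Y\beta_i=-A_i$ and $Yp=C'$. By (1.3), the first term of $\alpha$ contributes $-{\rm Ad}_g\nu$ to $YJ$. Also $({\rm Ad}_g\zeta)'+[{\rm Ad}_g\zeta,J]={\rm Ad}_g\nu$. Using (1.4), we find

$$YJ=\delta_{\eta-\zeta^0}J,\qquad Yw=g\big(P(0,W)\lambda+\zeta W\big)+(\eta-\zeta^0)w . \tag{A3}$$

By (3.4) there is a unique $\eta$ for which $Y\gamma_i=0$ for all $i\in I$. It is an equivariant differential polynomial in tame quantities, so it is tame. Since $YJ\in\mathfrak t\oplus\mathfrak u$, the vector $Y$ is tangent to $\mathcal M'$.

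With this choice $\tilde A_i=0$ for $i\in I$, and $\delta\gamma_i=0$ on $\mathcal M'$ for the same indices. Restricting $\alpha$ to $\mathcal M'$ therefore leaves its other coefficients unchanged. So $Y$ is also the Hamiltonian vector of $\alpha|_{\mathcal M'}$ for the free bracket of $\mathcal M'$.

On $\mathcal M'$ we have $\delta J\in\mathfrak t\oplus\mathfrak u$, which is orthogonal to $\mathfrak u$. Thus $\alpha|_{\mathcal M'}$ is given by the right-hand side of (A2). Express it through $\delta\sigma_j$, $\delta\tilde\sigma_j'$ and $\delta\chi'$. The coefficients vanish for $x\gg0$ by (A1). They decay exponentially at $-\infty$, because $\zeta^-$ selects $\mathfrak u$-components of tame functions. We may then integrate by parts without boundary terms.

Let $V(x)\in E$ be the Hamiltonian vector of this covector for the bracket (3.6). Then

$$V\sigma_j=\tilde A_j/\gamma_j,\qquad V\tilde\sigma_j'=\tilde A_j\beta_j-A_j\gamma_j,\qquad V\chi'=C' .$$

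By (3.5), $V$ induces $Y$. Since the kernel in (3.6) is $\epsilon$, we also have $V(+\infty)=-V(-\infty)$.

Decompose $V=V_0+\iota\tau$, with $V_0\in E_0$ and $\tau\in\mathfrak t$. By (A2), $V_0=\{\varphi,F\}$. The $\mathfrak t$-component of the first equation in (A3) gives $\tau'=-(\zeta^0)'$. Both $\tau$ and $\zeta^0$ have opposite limits at the two ends of the line, so $\tau=-\zeta^0$.

The shift of $\Phi$ by $\iota\zeta^0$ is the gauge transformation $\delta_{\zeta^0}$. Hence $V_0$ induces $Y+\delta_{\zeta^0}$, that is,

$$\{J,F\}=\eta'+[\eta,J],\qquad\{w,F\}=g\big(P(0,W)\lambda+\zeta W\big)+\eta w .$$

The first equation gives

$$g^{-1}\{g,F\}=\int_{-\infty}^x({\rm Ad}_g^{-1}\eta)'={\rm Ad}_g^{-1}\eta .$$

There is no boundary term because ${\rm Ad}_g^{-1}\eta$ is tame and $\mathfrak u$-valued. In $\{g^{-1}w,F\}$ the two terms containing $\eta$ now cancel, and (3.8) follows.

## Appendix B: Faithfulness

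Let $Z_N\subset U^{N+1}$ be the Zariski closure of the set of jets $(W,\ldots,W^{(N)})(0)$ for admissible $\varphi$. It is irreducible, since the admissible fields form a complex affine space and the jets are entire functions on each line in it. With $\nabla=\partial-J$ we have $W^{(j)}=g^{-1}\nabla^jw$.

We first show that $\exp(\mathfrak u)Z_N$ is dense. Let the fields of $\mathcal M$ be formal power series in $x$. The Miura and Wakimoto homomorphisms are injective, so the tuples $(\nabla^jw(0))_{j\le N}$ are dense in $U^{N+1}$.

Give conformal weight $0$ to the coordinates of $\Gamma$, weight $1$ to their momenta and to $p$, and weight $\frac12$ to the fields of $\mathfrak g_{1/2}$. On polynomials in the Taylor coefficients, $\delta_{x^ja}$ lowers this weight by $j$. These derivations, for $j\ge1$, therefore integrate to an action of the formal gauge transformations that equal $1$ at $x=0$.

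One such transformation makes $J=0$. A second transformation, with values in $\exp\mathfrak u$, removes the first factor of (3.2) and leaves $J\in\mathfrak u$. We arrive at a formal point of $\Sigma$, and the tuple has changed only by an element of $\exp\mathfrak u$.

By (3.3) and (3.4), formal points of $\Sigma$ are freely parametrized by the pairs with $j\notin I$ and by the part of $p$ orthogonal to $\mathfrak t$. The points with $\gamma_j(0)\ne0$ for all $j\notin I$ are dense. Every finite jet of such a point comes from an admissible $\varphi$. Hence $\exp(\mathfrak u)Z_N$ is dense, and

$${\rm codim}\,Z_N\le\dim\mathfrak u\qquad\text{for all }N. \tag{B1}$$

Suppose now that $W$ satisfies a nonzero differential polynomial relation $S=0$. Choose $S$ of least degree, and let $s$ be its order. Some partial derivative of $S$ with respect to a component of $W^{(s)}$ is a nonzero polynomial of smaller degree, and so is not a relation. The admissible fields are invariant under translations, so this derivative does not vanish identically on $Z_N$.

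At a generic point of $Z_N$, the equations $S=S'=\cdots=S^{(N-s)}=0$ then have independent differentials. This gives ${\rm codim}\,Z_N\ge N-s+1$, which contradicts (B1) for large $N$. The realization is therefore faithful.
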